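\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ac}{\mathfrak{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}

\begin{document}
\title{The critical damping exponent for Kirchhoff wave models is $1/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Kirchhoff wave equation with the damping
$\sigma(\|\nabla u\|^2)(-\Delta)^\theta u_t$ in a bounded domain. The theory of large regular solutions has been confined to $\theta\ge1/2$, the range suggested by scaling. We show that the true threshold is $\theta=1/4$. For $1/4\le\theta<1/2$ and arbitrary uniformly positive $C^1$ stiffness, every finite energy solution is smooth for $t>0$, and smooth data of any size generate a unique global smooth solution. All solutions approach a smooth global attractor of finite fractal dimension. For every $0\le\theta<1/4$, viscous damping included, and for an open set of stiffness functions, we construct Gevrey solutions of the unforced equation that blow up in finite time. We also find the sharp Gevrey exponent that an external load must have for regularity to persist. The proofs rest on a bound for the amplification of each Fourier mode in terms of the dissipated energy, and on topological shadowing of an infinite chain of energy transfers.
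\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded smooth domain and let $\cA=-\Delta$ with the Dirichlet boundary condition. This paper concerns the Kirchhoff wave model with fractional damping
\begin{equation}\label{main}
\left\{\begin{array}{l}
u_{tt}+\sigma(\|\nabla u\|^2)\cA^\theta u_t+\phi(\|\nabla u\|^2)\cA u+f(\|u\|^2)u=h,\quad t>0,\\[1mm]
u(0)=u_0,\quad u_t(0)=u_1 .
\end{array}\right.
\end{equation}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L_2(\Omega)$, and $\{e_k\}$ for an orthonormal basis with $\cA e_k=\om_k^2e_k$, $0<\om_1\le\om_2\le\cdots$. The value $\theta=0$ gives viscous damping and $\theta=1$ gives Kelvin--Voigt damping.

We want to find the least $\theta$ for which the damping keeps large solutions smooth. We take $0\le\theta<1/2$ and use the following hypotheses.

\begin{assumption}\label{A1}
{\bf (i)} The functions $\sigma,\phi,f$ belong to $C^1(\R_+)$, and $\sigma,\phi$ are positive. The numbers $\mu_\phi=\liminf_{s\to\infty}\phi(s)$ and $\mu_f=\liminf_{s\to\infty}f(s)$ satisfy
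\[
\mu_\phi>0,\qquad \mu_f>-\infty,\qquad \om_1^2\mu_\phi+\mu_f>0 .
\]
{\bf (ii)} The load $h\in L_\infty(\R_+;L_2(\Omega))$, with coefficients $h_k=(h,e_k)$, satisfies
\[
\bar h_k:=\|h_k\|_{L_\infty(\R_+)}\le C_a\exp(-a\,\om_k^{1-2\theta})\quad\mbox{for every }a>0 .
\]
\end{assumption}

\begin{remark}
{\bf (1)} The basic example is the classical law $\phi(s)=1+s$ with $\sigma=1$ and $f=h=0$. The choice $f=-{\rm const}<-\om_1^2$ produces several equilibria, and hence a nontrivial attractor.

{\bf (2)} Multiply all frequencies by $N$ and replace $u(t)$ by $N^{-1}u(Nt)$. This preserves the energy and the undamped Kirchhoff equation, while the relative size of the damping is multiplied by $N^{2\theta-1}$. Thus the whole range $\theta<1/2$ is supercritical with respect to the energy.
\end{remark}

The mathematical study of the undamped equation began with Bernstein \cite{Be}. For $\theta=1$, global solutions with large data were obtained by Nishihara \cite{Ni}. Chueshov \cite{C2} proved well-posedness and the existence of a finite dimensional attractor for $\theta=1$, with general $\sigma,\phi$ and a local source term. That paper is our starting point; see also \cite{DYL}. The range $1/2\le\theta<1$ was treated in \cite{C1}. For $\theta\ge1/2$ the dissipation integral controls the total variation of $t\mapsto\|\nabla u(t)\|^2$.

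This control is lost when $\theta<1/2$, and much less is known there. Medeiros and Milla Miranda \cite{MM} constructed global weak solutions for all $0<\theta\le1$, but obtained uniqueness only for $\theta\ge1/2$. The closest result to ours is due to Ghisi and Gobbino \cite{GG2}. For $0<\theta<1/2$ and Lipschitz $\phi$ they proved local existence, and global existence for \emph{small} data, in the space $\cH_\theta$ defined below. For $\theta=0$ there are global solutions with small data \cite{Ya} and local attractors \cite{Na}. As far as we know, global regularity for large data and general $\phi$ has not been decided for any $\theta<1/2$.

In the opposite direction, Ghisi and Gobbino \cite{GG3} showed that a heteroclinic connection between two simple modes leads to blow-up for an abstract undamped equation \emph{with an external force}. In the recent preprint \cite{GG4} they construct a stiffness function with such a connection.

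Our results are as follows.
\begin{enumerate}
\item[(a)] If $1/4\le\theta<1/2$, every weak solution is smooth for $t>0$, and arbitrary data in $\cH_\theta$ generate a unique global solution (Theorem~\ref{th:wp}). For a stationary load there is a smooth finite dimensional global attractor (Theorem~\ref{th:attr}).
\item[(b)] If $0\le\theta<1/4$, then in every domain, and for an open set of functions $\phi$, some Gevrey solutions of \eqref{main} with $f=h=0$ blow up in finite time (Theorem~\ref{th:bu}(A)).
\item[(c)] The exponent $1-2\theta$ in Assumption~\ref{A1}(ii) cannot be lowered. In particular, if all time-dependent $C^\infty$ loads are allowed, blow-up occurs for every $\theta<1/2$ (Theorem~\ref{th:bu}(B)).
\end{enumerate}
So $1/4$ is the exact threshold in the class of models described by Assumption~\ref{A1}. The stiffness functions in (b) are not monotone. They can be chosen equal to $1+s$ outside an arbitrarily short interval, but we do not decide the case $\phi(s)=1+s$, $\theta<1/4$.

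The number $1/4$ has a simple explanation. The Kirchhoff nonlinearity amplifies existing modes and creates no new ones. By a time $t>0$, damping has reduced a mode of frequency $\om$ by a factor like $\exp(-t\om^{2\theta})$. To revive it by parametric resonance, another mode of comparable frequency must perform about $\om^{2\theta}$ oscillations. Each oscillation dissipates the fraction $\om^{2\theta-1}$ of the energy. The total cost is $\om^{4\theta-1}$, which is summable over a geometric sequence of frequencies exactly when $\theta<1/4$.

To prove (a) we use approximate energies, which go back to Colombini, De Giorgi and Spagnolo \cite{CDS} and were applied to damped linear equations with H\"older coefficients in \cite{GG1}. The new point is that the resulting error is controlled by the dissipation integral alone. In (b) and (c) we take from \cite{GG3,GG4} the ideas of a chain of simple modes, of refraction on an ellipse, and of switching modes on by a force. We use none of their results. Their ellipse is nearly circular, whereas we need a very thin one in order to control infinitely many modes without a force. The shadowing argument is in the spirit of covering relations \cite{ZG}. A smooth force that shields inactive modes from dissipation, as in (c), also appears in Palasek's work on a shell model \cite{Pa}.

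Section~\ref{s2} deals with well-posedness and smoothing, Section~\ref{s3} with the attractor, and Section~\ref{s4} with blow-up.

\section{Well-posedness}\label{s2}

Put $\alpha=1-2\theta$ and $g_k=\om_k^{2\theta}$. We identify $(u;u_t)$ with the sequence $z=(z_k)$, where
\[
z_k=(x_k,y_k),\qquad x_k=\om_k(u,e_k),\qquad y_k=(u_t,e_k).
\]
With $s=\|\nabla u\|^2=\sum x_k^2$, equation \eqref{main} becomes
\begin{equation}\label{modes}
\dot x_k=\om_ky_k,\qquad
\dot y_k=-\om_k\phi(s)x_k-\sigma(s)g_ky_k-\om_k^{-1}f(\|u\|^2)x_k+h_k .
\end{equation}
We use the spaces defined by the norms
\[
\|z\|_{\cH}^2=\sum|z_k|^2,\qquad
\|z\|_{\cH_\theta}^2=\sum\om_k^{\alpha}|z_k|^2,\qquad
\|z\|_{\cG_a^\beta}^2=\sum e^{a\om_k^\beta}|z_k|^2\quad(a,\beta>0).
\]
Thus $\cH=H_0^1(\Omega)\times L_2(\Omega)$ and $\cH_\theta=D(\cA^{3/4-\theta/2})\times D(\cA^{1/4-\theta/2})$. The Gevrey spaces $\cG_a^\beta$ consist of pairs of $C^\infty(\overline\Omega)$ functions. By Weyl's law $\om_k\sim Ck^{1/d}$, so $\sum e^{a\om_k^\alpha}\bar h_k^2<\infty$ for every $a$.

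Let $\Phi$ and $F$ be the primitives of $\phi$ and $f$ that vanish at zero, and set
\[
\cE(z)=\tfrac12\left[\|u_t\|^2+\Phi(\|\nabla u\|^2)+F(\|u\|^2)\right].
\]
Assumption~\ref{A1}(i) and the Poincar\'e inequality give $c_0,C>0$ such that
\begin{equation}\label{coer}
\cE(z)\ge c_0\|z\|_\cH^2-C,\qquad \phi(s)s+f(\|u\|^2)\|u\|^2\ge c_0s-C .
\end{equation}

\begin{definition}
A \emph{weak solution} of \eqref{main} is a locally bounded function $z:\R_+\to\cH$ with $z(0)=(u_0;u_1)$ whose components are locally absolutely continuous and solve \eqref{modes}, and which satisfies
\begin{equation}\label{energy}
\cE(z(t))+\int_0^t\sigma(s)\|\cA^{\theta/2}u_t\|^2d\tau\le\cE(z(0))+\int_0^t(h,u_t)\,d\tau,\qquad t\ge0 .
\end{equation}
\end{definition}

\begin{theorem}[Global regularity]\label{th:wp}
Let $1/4\le\theta<1/2$ and let Assumption~\ref{A1} hold.
\begin{enumerate}
\item[\bf 1.] For all data in $\cH$ there is a weak solution. Every weak solution belongs to $C(\R_+;\cH)$ and satisfies \eqref{energy} with equality. On each interval $[t_0,T]$ with $t_0>0$ it is bounded in $\cG_a^\alpha$ for some $a>0$.
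\item[\bf 2.] If $z(0)\in\cH_\theta$, the weak solution is unique. For each $T>0$ there are $C,\gamma>0$, depending on the solution, such that
\begin{equation}\label{persist}
|z_k(t)|\le C\left(e^{-\gamma g_kt}|z_k(0)|+\bar h_k\right),\qquad k\ge1,\ t\in[0,T].
\end{equation}
In particular $z\in C(\R_+;\cH_\theta)$, and data in $D(\cA^{m+1/2})\times D(\cA^m)$, $m\ge1/4$, give solutions that are continuous in this space on all of $\R_+$.
\item[\bf 3.] If $z^n,z$ are weak solutions, $z(0)\in\cH_\theta$ and $z^n(0)\to z(0)$ in $\cH$, then $z^n(t)\to z(t)$ in $\cH$ for every $t$.
\end{enumerate}
\end{theorem}

Given a solution, we regard $\phi(s)$, $\sigma(s)$ and $f(\|u\|^2)$ as known functions of time. We denote by $U_k(t,\tau)$ the propagator of the linear system \eqref{modes} with $h_k=0$. We also put
\[
b_k=\sum_j\min\{\om_j,\om_k\}|z_j|^2,\qquad
D_j(\tau,t)=g_j\int_\tau^ty_j^2,\qquad
B_k(\tau,t)=\sum_j\min\{\om_j,\om_k\}^\alpha D_j(\tau,t).
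\]
The sum $D=\sum_jD_j$ is the dissipation integral, and $B_k\le\om_k^\alpha D$. The next lemma bounds the amplification of a mode by the dissipation.

\begin{lemma}\label{le:key}
Suppose that $\|z\|_\cH\le R$ on $[\tau,t]$. There are $C,\gamma>0$, depending on $R$ but not on the solution or on $k,\tau,t$, such that
\begin{align}
\int_\tau^tb_k&\le CB_k(\tau,t)+C(1+t-\tau),\label{bB}\\
\|U_k(t,\tau)\|&\le C\exp\left\{(C-2\gamma g_k)(t-\tau)+CB_k(\tau,t)\right\}.\label{U}
\end{align}
\end{lemma}

\begin{proof}
The functions $c=\phi(s)$ and $\sigma=\sigma(s)$ lie between two positive constants, $f=f(\|u\|^2)$ is bounded, and $g_j\le C\om_j$. By \eqref{modes},
\[
cx_j^2=y_j^2-\om_j^{-1}\Big[\frac d{dt}(x_jy_j)+\sigma g_jx_jy_j+\om_j^{-1}fx_j^2-h_jx_j\Big].
\]
Integrating and applying Young's inequality to the term with $\sigma$, we get
\begin{equation}\label{equi}
\int_\tau^tx_j^2\le C\int_\tau^ty_j^2+\frac C{\om_j}\Big[|z_j(\tau)|^2+|z_j(t)|^2+\int_\tau^t(x_j^2+h_j^2)\Big].
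\end{equation}
Multiply by $\min\{\om_j,\om_k\}$ and sum over $j$. Since $\min\{\om_j,\om_k\}\le\min\{\om_j,\om_k\}^\alpha g_j$, this gives \eqref{bB}.

The function $c$ is only known to be measurable. We replace it by the Lipschitz function $c_k=\phi(s_k)$, where $s_k=\sum_{j\le k}x_j^2$. We have
\begin{equation}\label{sk}
|\dot s_k|+\om_k(s-s_k)\le b_k,\qquad\mbox{and hence}\qquad |\dot c_k|+\om_k|c-c_k|\le Cb_k .
\end{equation}
For a solution $(x,y)$ of the homogeneous $k$-th system put $V=y^2+c_kx^2+\eps g_k\om_k^{-1}xy$. Then
\[
\dot V=-g_k\left[(2\sigma-\eps)y^2+\eps cx^2+\eps\sigma g_k\om_k^{-1}xy\right]
+2\om_k(c_k-c)xy+\dot c_kx^2+O(x^2+y^2).
\]
For small $\eps=\eps(R)>0$, both $V$ and the expression in brackets are equivalent to $x^2+y^2$, uniformly in $k$. Thus $\dot V\le(-4\gamma g_k+Cb_k+C)V$. Now \eqref{U} follows from \eqref{bB}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:wp}]
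\emph{Step 1: existence.} The Galerkin approximations satisfy \eqref{energy} with equality. By \eqref{coer} and Gronwall's lemma, their $\cH$-norms and dissipation integrals are bounded on each $[0,T]$. Multiplying \eqref{equi} by $g_j$ and summing, we also bound $u$ in $L_2(0,T;D(\cA^{(1+\theta)/2}))$. Each component $z_k$ is uniformly Lipschitz, so along a subsequence all components converge locally uniformly. Since $\theta>0$, the last bound gives convergence of $s$ in $L_1(0,T)$, and we may assume convergence almost everywhere. We can therefore pass to the limit in \eqref{modes}. Inequality \eqref{energy} follows from Fatou's lemma and the monotonicity of $\Phi$.

\emph{Step 2: smoothing.} Let $z$ be any weak solution, with $\|z\|_\cH\le R$ on $[0,T]$. By \eqref{U} and Duhamel's formula there is $k_R$ such that
\begin{equation}\label{smooth}
|z_k(t)|\le Ce^{CB_k(0,t)}\left(e^{-\gamma g_kt}|z_k(0)|+\bar h_k\right),\qquad k\ge k_R,\ t\in[0,T],
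\end{equation}
with constants depending only on $R$. Since $D(0,T)<\infty$ and $\alpha>0$, dominated convergence gives
\[
\om_k^{-\alpha}B_k(0,T)=\sum_j\min\{\om_j/\om_k,1\}^\alpha D_j(0,T)\to0\quad\mbox{as }k\to\infty .
\]
The hypothesis $\theta\ge1/4$ means that $\alpha\le2\theta$. Hence $B_k(0,T)=o(g_k)$. For $t\in[t_0,T]$ and large $k$ we obtain
\[
|z_k(t)|\le Ce^{-\gamma g_kt_0/2}|z_k(0)|+Ce^{\om_k^\alpha}\bar h_k .
\]
This is the Gevrey bound. It implies that $z$ is continuous in $\cH$ for $t>0$, and that the energy identity holds between positive times.

As $t\to0$ we have $z(t)\to z(0)$ weakly, and $\limsup\cE(z(t))\le\cE(z(0))$ by \eqref{energy}. Since $\Phi$ is strictly increasing, this forces $\|u_t(t)\|\to\|u_1\|$ and $\|\nabla u(t)\|\to\|\nabla u_0\|$. Part 1 follows.

\emph{Step 3: the initial layer.} Let $z$ be any weak solution with $z(0)\in\cH_\theta$. We claim that
\begin{equation}\label{Bfin}
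\sup_kB_k(0,T)<\infty .
\end{equation}
By Step 2 it suffices to prove this for one small $T$. The function
\[
V_k=\sum_{j>k}y_j^2+\Phi(s)-\Phi(s_k)
\]
is continuous on $[0,1]$ and equivalent there to $\sum_{j>k}|z_j|^2$. For $t>0$, by \eqref{modes} and \eqref{sk},
\[
\dot V_k+2\sigma\sum_{j>k}g_jy_j^2=(c-c_k)\dot s_k+2\sum_{j>k}y_j(h_j-\om_j^{-1}fx_j)
\le C(1+b_k)V_k+\sum_{j>k}\bar h_j^2 .
\]
Put $a_j=|z_j(0)|+\bar h_j$. Gronwall's lemma and \eqref{bB} give
\[
\sum_{j>k}D_j(0,t)\le Ce^{CB_k(0,t)}\sum_{j>k}a_j^2,\qquad t\le1 .
\]
Let $k>K$. We sum by parts and use that $B_i$ is nondecreasing in $i$:
\begin{align*}
B_k(0,t)&\le\om_K^\alpha D(0,t)+\sum_{i=K}^{k-1}(\om_{i+1}^\alpha-\om_i^\alpha)\sum_{j>i}D_j(0,t)\\
&\le\om_K^\alpha D(0,t)+Ce^{CB_k(0,t)}\sum_{j>K}\om_j^\alpha a_j^2 .
\end{align*}
Choose $K$ with $Ce^C\sum_{j>K}\om_j^\alpha a_j^2\le1/3$, and then $T\in(0,1]$ with $\om_K^\alpha D(0,T)\le1/3$. The continuous function $B_k(0,\cdot)$ starts from $0$ and cannot take the value $1$ on $[0,T]$. This proves \eqref{Bfin}.

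By \eqref{U} we now have $\|U_k(t,\tau)\|\le C_Te^{-\gamma g_k(t-\tau)}$ for all $k$, on every interval $[0,T]$. This gives \eqref{persist}.

\emph{Step 4: uniqueness.} Let $z,\tilde z$ be weak solutions with data in $\cH_\theta$. Put $w=z-\tilde z$ and
\[
m_k(t)=e^{-\gamma g_kt}(|z_k(0)|+|\tilde z_k(0)|)+\bar h_k,\qquad \rho(t)=\sum_km_k(t)|w_k(t)| .
\]
By \eqref{persist}, the values of $\phi$, $\sigma$ and $f$ on the two solutions differ by at most $C\rho$. So $w_k$ solves the linear system associated with $z$, with a right-hand side bounded by $C\om_km_k\rho$. Since $e^{-\gamma g_k(t-\tau)}m_k(\tau)\le m_k(t)$, we get
\[
|w_k(t)|\le Ce^{-\gamma g_kt}|w_k(0)|+C\om_km_k(t)\int_0^t\rho .
\]
Multiplying by $m_k$ and summing yields
\[
\rho(t)\le C\|w(0)\|_\cH+C\Big(\sum_k\om_km_k(t)^2\Big)\int_0^t\rho .
\]
The sum in parentheses is integrable on $(0,T)$, because $\om_k/g_k=\om_k^\alpha$ and the data lie in $\cH_\theta$. By Gronwall's lemma $\int_0^T\rho\le C\|w(0)\|_\cH$, and therefore
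\begin{equation}\label{diff}
|w_k(t)|\le Ce^{-\gamma g_kt}|w_k(0)|+C\om_km_k(t)\|w(0)\|_\cH .
\end{equation}
The constants depend only on $T$, on the $\cH_\theta$-norms of the data, and on the suprema \eqref{Bfin} for the two solutions. This completes Part 2.

For Part 3, the argument of Step 1 shows that every subsequence of $z^n$ has a further subsequence converging to a weak solution, weakly in $\cH$ at each time. By uniqueness the limit is $z$. The energy identities for $z^n$ and $z$, with Fatou's lemma, give $\limsup\cE(z^n(t))\le\cE(z(t))$. As in Step 2, the convergence is then strong.
\end{proof}

\begin{remark}
We do not know whether uniqueness holds for all data in $\cH$. By Theorem~\ref{th:wp}, two weak solutions can separate only at $t=0$. Also, the proof uses that the source term is diagonal in the basis $\{e_k\}$. It does not cover a local source such as $u^3$, which creates new modes.
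\end{remark}

\section{Long-time dynamics}\label{s3}

In this section $h$ does not depend on $t$. Theorem~\ref{th:wp} defines a semigroup $S(t)$ on $\cH_\theta$ that is continuous in the metric of $\cH$. Let $\cN$ be the set of its stationary points. Let $\mathbb M_+(\cN)$ be the union of the full trajectories that approach $\cN$ in $\cH$ as $t\to-\infty$.

\begin{theorem}[Global attractor]\label{th:attr}
Let $1/4\le\theta<1/2$ and let Assumption~\ref{A1} hold. Then $\Ac=\mathbb M_+(\cN)$ is strictly invariant, is compact in every $\cG_a^\alpha$, and has finite fractal dimension in $\cH$. For all $R,a>0$,
\begin{equation}\label{attr}
\lim_{t\to\infty}\ \sup\left\{{\rm dist}_{\cG_a^\alpha}(z(t),\Ac):\ z\mbox{ is a weak solution},\ \|z(0)\|_\cH\le R\right\}=0 .
\end{equation}
Moreover, each weak solution approaches $\cN$ as $t\to+\infty$.
\end{theorem}

\begin{proof}
The functional $\mathcal L=\cE-(h,u)$ is nonincreasing along solutions and is constant only along stationary ones. If $\|z(0)\|_\cH\le R$, then \eqref{coer} and \eqref{energy} give $\sup_t\|z(t)\|_\cH+D(0,\infty)\le C_R$. So \eqref{smooth} holds for all $t\ge0$, with $B_k(0,t)\le C_R\om_k^\alpha$. Since $\om_k^\alpha\le Cg_k$, for every $a$ there is $t_{R,a}$ such that
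\begin{equation}\label{unif}
\|z(t)\|_{\cG_a^\alpha}\le C_{R,a}\qquad\mbox{for }t\ge t_{R,a}.
\end{equation}

Let $X_R$ be the closure in $\cH$ of the set of all these points $z(t)$ with $t\ge t_{R,1}$. It is bounded in $\cG_1^\alpha$, compact in $\cH$, and forward invariant by Part 3 of Theorem~\ref{th:wp}. Hence $\Ac_R=\bigcap_tS(t)X_R$ is compact and strictly invariant, and it attracts $X_R$ in $\cH$. By LaSalle's principle, every trajectory in $X_R$ approaches $\cN$ as $t\to+\infty$, and every full trajectory in $\Ac_R$ approaches $\cN$ as $t\to-\infty$. Thus $\mathcal L\le\sup_{\cN}\mathcal L$ on $\Ac_R$.

The set $\cN$ is bounded by the second inequality in \eqref{coer}. So all the sets $\Ac_R$ lie in one ball of $\cH$, of radius $R_0$ say. Conversely, a full trajectory contained in the ball of radius $R$ lies in $\Ac_R$. It follows that $\Ac_R=\Ac_{R_0}=\mathbb M_+(\cN)$ for all $R\ge R_0$. Interpolation with \eqref{unif} gives compactness and attraction in every $\cG_a^\alpha$.

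For trajectories in $\Ac$ the constants in \eqref{diff} are uniform. Taking $t=1$ we obtain
\[
\|S(1)z-S(1)\tilde z\|_{\cH_\theta}\le C\|z-\tilde z\|_\cH,\qquad z,\tilde z\in\Ac .
\]
We finish with the usual covering argument (see, e.g., \cite{MP}). The embedding $\cH_\theta\subset\cH$ is compact. So there is $N$ such that $S(1)$ maps each subset of $\Ac$ of diameter at most $\eps$ into a union of $N$ sets of diameter at most $\eps/2$. Since $S(1)\Ac=\Ac$, the fractal dimension of $\Ac$ is at most $\log_2N$.
\end{proof}

\section{Blow-up below the critical exponent}\label{s4}

In this section $f=0$. A solution on a finite interval $[0,T_*)$ is called a \emph{blow-up solution of class $\beta$} if $z\in C([0,T_*);\cG_a^\beta)$ for some $a>0$, and
\begin{equation}\label{blow}
\inf_j|(u_t(t_j),e_{k_j})|>0\quad\mbox{for some }t_j\uparrow T_*\mbox{ and }k_j\to\infty .
\end{equation}
For such a solution $\|\cA^\eps u_t(t_j)\|\to\infty$ for every $\eps>0$, and $z(t)$ has no strong limit in $\cH$ as $t\to T_*$.

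Solutions that are locally bounded in $D(\cA^{3/4})\times D(\cA^{1/4})$ are unique for every $\theta\in[0,1/2)$ and $\sigma\ge0$. Indeed, $\phi(s)$ is then Lipschitz in time, the propagators $U_k$ are uniformly bounded, and Step 4 above applies with $\gamma=0$. So the data of a blow-up solution generate no global smooth solution.

\begin{theorem}[Blow-up]\label{th:bu}
There exist a function $\phi_*\ge1$ with $\phi_*-1\in C_0^\infty(0,1)$, and a neighborhood $\mathcal U$ of $\phi_*$ in $C^1[0,2]$, such that the following holds in every bounded smooth domain.
\begin{enumerate}
\item[\bf (A)] Let $0\le\theta<1/4$ and $h=0$. Let $\sigma\ge0$ and $\phi>0$ be $C^1$ functions with $\phi|_{[0,2]}\in\mathcal U$. Then \eqref{main} has a blow-up solution of class $1/2$.
\item[\bf (B)] Let $1/4\le\theta<1/2$, $0<\beta<1-2\theta$, $\sigma=1$ and $\phi=\phi_*$. Then \eqref{main} has a blow-up solution of class $\beta$ for some $h\in C^\infty(\R_+\times\overline\Omega)$. This load satisfies $\sup_t|\partial_t^mh_k|\le C_me^{-a\om_k^\beta}$ for some $a>0$ and all $m\ge0$.
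\end{enumerate}
\end{theorem}

\begin{remark}
Let $\phi(s)=s+\phi_*(s/\eps)$. The substitution $u=\sqrt\eps\,v$ turns this stiffness into $\eps s+\phi_*(s)$, which lies in $\mathcal U$ for small $\eps$. Hence (A) holds for a smooth stiffness that satisfies Assumption~\ref{A1} and equals $1+s$ outside $(0,\eps)$.
\end{remark}

We first find a stiffness for which one mode can pass its energy to a much faster one. We then join infinitely many such transfers.

\subsection{A scattering problem}

Let $\chi\in C_0^\infty(-1,4)$ be nonnegative, first nondecreasing and then nonincreasing, with $\max\chi=1$ and $\int\chi=3$. Consider the system
\begin{equation}\label{scat}
\xi''=-\chi(\zeta),\qquad\eta''=-\chi(\zeta)\eta,\qquad\zeta=2\xi+\eta^2,
\end{equation}
with time $\tau$. It conserves $\xi'^2+\eta'^2+\int_{-\infty}^\zeta\chi$. For $v\in\R$ let $\Gamma_v$ be the solution with $\xi=2\tau-v^2/2$ and $\eta=v$ for $\tau\le-1$. Along $\Gamma_v$ we have $\xi'^2+\eta'^2\ge1$, and $\xi'$ is nonincreasing.

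We say that $\Gamma_v$ \emph{escapes} if $\zeta$ exceeds $4$ at some time. Since $\zeta$ is convex along straight lines, the motion is from then on free, with unit speed. Let $\Theta(v)$ be the final value of $\xi'$. The escaping values of $v$ form an open set, on which $\Theta$ is continuous and even. Also $\Theta(0)=1$.

Along $\Gamma_0$ consider the solution of $\tilde\eta''=-\chi(\zeta)\tilde\eta$ that equals $1$ for $\tau\le-1$. Denote its final slope by $-\kappa$. The Wronskian is constant, so the same number $\kappa$ results if $\Gamma_0$ is run backwards.

\begin{lemma}\label{le:scat}
The function $\chi$ can be chosen so that $\kappa>0$ and there is an interval $J=[v_1,v_2]\subset(0,\infty)$ of escaping values with $|\Theta|\le1/2$ on $J$ and $\Theta(v_1)>0>\Theta(v_2)$.
\end{lemma}

\begin{proof}
First replace $\chi$ by the indicator function of $[0,3]$. From $\tau=0$ until the orbit leaves the layer $0<\zeta<3$, we have
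\[
\xi'=2-\tau,\qquad\eta=v\cos\tau,\qquad\zeta=4-(2-\tau)^2-v^2\sin^2\tau .
\]
For $v=0$ the orbit leaves at $\tau=1$, so $\kappa=\sin1$. For $v=\sqrt2$ we have $0<\zeta<3$ on $(0,2]$. Indeed, $2\sin^2\tau<2\tau\le\tau(4-\tau)$ on this interval, $(2-\tau)^2>1$ on $(0,1)$, and $2\sin^2\tau>1$ on $[1,2]$. So $\xi'$ becomes negative along $\Gamma_{\sqrt2}$. These orbit segments cross the boundary of the layer transversally. Both conclusions therefore persist for a smooth $\chi$ that differs from the indicator only in small neighborhoods of $0$ and $3$. Fix such a $\chi$.

Let $[0,v_*)$ be the maximal interval of escaping values that starts at $0$. Suppose that $\Theta\ge0$ on it. Then $\xi'\ge0$ at all times on these orbits, so $v_*\le\sqrt2$. By continuity $\xi'\ge0$ on $\Gamma_{v_*}$. This orbit does not escape, so $2\xi+\eta^2\le4$ on it. It follows that $\xi'\to0$ and that $\eta$ stays bounded as $\tau\to\infty$. This contradicts $\eta'^2\ge1-\xi'^2$. Thus $\Theta$ takes a negative value on $[0,v_*)$, and $J$ exists by continuity.
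\end{proof}

\subsection{Transfer of energy between two modes}

For a large number $\La\in2\mathbb N+\frac12$ put
\[
r=\La^{-5/2},\qquad\ell=r\La^{-2},\qquad\delta=r\ell=\La^2\ell^2=\La^{-7},\qquad
\phi_*(s)=1+\frac1\delta\chi\Big(\frac{s-r^2}\delta\Big).
\]
We study the undamped system with frequencies $1$ and $\La$:
\begin{equation}\label{two}
\dot x_k=\La^ky_k,\qquad\dot y_k=-\La^kc\,x_k\quad(k=0,1),\qquad c=\phi_*(x_0^2+x_1^2).
\end{equation}
We work on the level $H=4$, where $H=2\cE=\sum y_k^2+\Phi(s)$. The coefficient $c$ equals $1$ except in a thin layer around $s=r^2$. We have $\sum|z_k|^2=1$ beyond this layer, and $\sum|z_k|^2=4$ in the region that it encloses.

Introduce the sections $\Sigma_k=\{|x_k|=2r,\ x_ky_k>0\}$. A change of sign of any one mode maps solutions to solutions. We therefore always normalize a starting point on $\Sigma_k$ by $x_k=-2r$. The \emph{transfer matrix} of a mode along an orbit segment is the propagator of the linear system for that mode, with the coefficients taken from the orbit.

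For $z=(x,y)\in\R^2$ we use two systems of coordinates:
\[
(p^+,q^+)=(y,x),\qquad(p^-,q^-)=(\La x+\pi y,\ \La x/4).
\]
A matrix $A$ is called \emph{$\pm$-expanding} if, for every $z\ne0$ with $|q^\pm(z)|\le|p^\pm(z)|$,
\begin{equation}\label{cone}
|p^\pm(Az)|>\La^{1/4}|p^\pm(z)|\qquad\mbox{and}\qquad|p^\pm(Az)|>2|q^\pm(Az)| .
\end{equation}
This is an open condition on $A$. Finally, let $P$ be the interval $\kappa^{-1}r\La^{-3}J$, and define the compact convex sets
\begin{gather*}
K^+=\{|p^+|,|q^+|\le\La^{-1/4}\max P\},\qquad K^-=\{|p^-|,|q^-|\le\La r/2\},\\
K^0=\{p^+\in P,\ |q^+|\le p^+\}.
\end{gather*}

\begin{lemma}\label{le:two}
For all large $\La$ the following holds on the level $H=4$.
\begin{enumerate}
\item[\bf (a)] An orbit starting on $\Sigma_0$ with $z_1\in K^+$ returns transversally to $\Sigma_0$ at a time in $(3,4)$. The transfer matrix of mode $1$ is $+$-expanding.
\item[\bf (b)] An orbit starting on $\Sigma_1$ with $z_0\in K^-$ returns transversally to $\Sigma_1$ at a time in $(3/\La,4/\La)$. The transfer matrix of mode $0$ is $-$-expanding.
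\item[\bf (c)] An orbit starting on $\Sigma_0$ with $z_1\in K^0$ reaches $\Sigma_1$ transversally at a time in $(3,4)$. At that time $|q^-(z_0)|<\La r/2$. Moreover, $p^-(z_0)>\La r$ if initially $p^+(z_1)=\min P$, and $p^-(z_0)<-\La r$ if initially $p^+(z_1)=\max P$.
\end{enumerate}
Along one return of the orbit with $z_1=0$ we have, with $C$ independent of $\La$,
\begin{equation}\label{pure}
\int c\,dt\le C/r,\qquad\int|\dot c|/c\;dt\le29\log\La .
\end{equation}
\end{lemma}

\begin{proof}
The symbols $O$ and $o$ refer to $\La\to\infty$ and are uniform in the initial point.

\emph{Parts (a) and (c).} Put $|x_0|=r+\ell\xi$ and $x_1=\La\ell\eta$, and use the time $\tau=t/\ell$. Then $\eta'=y_1$, and away from $x_0=0$ system \eqref{two} becomes
\[
\xi''=-(\delta+\chi(\zeta))(1+\La^{-2}\xi),\qquad\eta''=-(\delta+\chi(\zeta))\eta,\qquad
\zeta=\frac{s-r^2}\delta=2\xi+\eta^2+\La^{-2}\xi^2 .
\]
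On bounded sets this system converges to \eqref{scat}.

Let $\tilde z=(\La\ell\tilde\eta,\tilde\eta')$ be any solution of the linear system for mode $1$ along the given orbit. Define $\tilde v$ and $\varrho$ by
\[
p^+(\tilde z(0))=r\La^{-3}\tilde v,\qquad|\tilde z(0)|=r\La^{-3}\varrho .
\]
When $\tilde z=z_1$ we write $v$ for $\tilde v$. Then $\varrho=O(1)$, with $v=o(1)$ in case (a) and $\kappa v\in J$ in case (c). We divide the orbit into four pieces.

1. We have $c=1$ until $x_0=-r-3\ell$, which happens at $t=\pi+O(r)$. Mode $1$ rotates through the angle $\La t$, which equals $\pi/2+o(1)$ modulo $2\pi$. At the end of this piece
\[
\xi=3,\qquad\xi'=-1+o(1),\qquad\tilde\eta=\La^{-2}(\tilde v+o(\varrho)),\qquad\tilde\eta'=o(\La^{-2}\varrho).
\]

2. Now $\eta$ and $\eta'$ are $o(1)$. Until $\xi=-3$, the orbit is therefore within $o(1)$ of $\Gamma_0$ run backwards. At the end of this piece
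\[
\tilde\eta=O(\La^{-2}\varrho),\qquad\tilde\eta'=-\kappa\La^{-2}(\tilde v+o(\varrho)).
\]

3. Next $x_0$ moves from $-r+3\ell$ to $r-M\ell$, where the constant $M$ is chosen below. Count $\tau$ from the start of this piece, and suppose for the moment that $c=1$ on it. Then $y_0=2+o(1)$, and the piece ends at $\tau=\La^2(1+o(1))$. Since $\tilde\eta''=-\delta\tilde\eta$ and $\delta\La^4\to0$, we have
\[
\tilde\eta=-\kappa\La^{-2}\tau(\tilde v+o(\varrho))+O(\La^{-2}\varrho),\qquad\tilde\eta'=O(\La^{-2}\varrho).
\]
In particular $\eta^2\le C\La^{-2}(1+\tau)$ and $\eta^2\le C_0$, where $C_0$ does not depend on $M$. Now
\[
\zeta=\eta^2-(r^2-x_0^2)/\delta\le\eta^2-(r-|x_0|)/\ell .
\]
The last fraction is at least $3+\tau$ for $x_0\le0$, and at least $M$ for $x_0\ge0$. With $M=C_0+2$ we get $\zeta<-1$ throughout. So indeed $c=1$ on this piece.

4. The last piece starts with
\[
(\xi,\xi',\eta,\eta')=(-M,2,-\kappa v,0)+o(1),\qquad(\tilde\eta,\tilde\eta')=(-\kappa\tilde v,0)+o(\varrho).
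\]
On bounded $\tau$-intervals it is within $o(1)$ of a time shift of $\Gamma_{-\kappa v}$.

In case (a) the limit orbit is $\Gamma_0$. At $\xi=3$ we thus have $\tilde\eta=O(\varrho)$ and $\tilde\eta'=\kappa^2\tilde v+o(\varrho)$. After this $c=1$ until $x_0=2r$, and mode $1$ rotates through an angle $O(\La r)=o(1)$. On arrival
\[
p^+(\tilde z)=\kappa^2\tilde v+o(\varrho),\qquad q^+(\tilde z)=o(\varrho).
\]
If initially $|q^+|\le|p^+|$, then $\varrho\le\sqrt2|\tilde v|$. As $\tilde v=\La^{11/2}p^+(\tilde z(0))$, we obtain \eqref{cone}.

In case (c), by the compactness of $J$, after a bounded $\tau$-time we have
\[
\zeta>4,\qquad\zeta'>0,\qquad\xi'=\Theta(\kappa v)+o(1),\qquad\eta'^2\ge3/4-o(1).
\]
During a further $\tau$-time $O(\La)$, as long as $\zeta>4$, the velocities change by $o(1)$ and $\zeta''=2\eta'^2+o(1)>0$. So $\zeta$ keeps increasing. The orbit reaches $|\eta|=2\La$, that is $\Sigma_1$, transversally and with $\xi=O(\La)$. At that time $x_0=r(1+o(1))$ and $y_0=\Theta(\kappa v)+o(1)$. Hence
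\[
q^-(z_0)=\tfrac14\La r(1+o(1)),\qquad p^-(z_0)=\pi\Theta(\kappa v)+o(1).
\]
Since $\La r\to0$, Lemma~\ref{le:scat} gives (c).

\emph{Part (b).} Now use the time $\tau=\La t$. For any solution $(x,y)$ of the linear system for mode $0$, the pair $(X,Y)=(\La x,y)$ satisfies
\[
X'=Y,\qquad Y'=-\La^{-2}cX .
\]
Let $p,q$ be the initial values of $p^-,q^-$, and put $\varrho=|p|+|q|$. We have $c=1$ until $x_1$ comes back to $-2r$, at $\tau=\pi+O(r)$. At that time $X=p+o(\varrho)$ and $Y=O(\varrho)$. For the orbit itself this gives $|x_0|\le r/2+o(r)$ and $y_0=o(1)$.

Next $x_1$ moves from $-2r$ to $2r$. As long as $|x_0|\le2r/3$ and $|y_0|\le1/2$, the energy relation gives $1/2\le y_1^2\le4$. So $x_1$ is monotone and the elapsed time is $O(r)$. In the layer where $c\ne1$ we have $|x_1|\ge r/2$. There $s'=2x_1y_1+2x_0y_0/\La$ has the sign of $x_1$, and $|s'|$ is comparable to $r$. The layer is thus crossed at most once in each direction, and $\int c\,d\tau\le C/r$. It follows that $y_0$ changes by $O(1/\La)$ and $x_0$ by $O(r/\La)$. The assumed bounds therefore persist until $x_1=2r$.

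At $x_1=0$ we have $s\le4r^2/9$, so both crossings do occur. Consequently $Q=\La^{-2}\int c\,d\tau$, taken over this passage, is comparable to $\La^{-2}r^{-1}=\La^{1/2}$. Since $Qr\to0$, we have $X=p+o(\varrho)$ throughout the passage, and $Y=-Q(p+o(\varrho))$ at its end. The final values are
\[
p^-=-\pi Q(p+o(\varrho)),\qquad q^-=O(\varrho).
\]
This proves (b).

The same computation for a single mode gives the first bound in \eqref{pure}. The second integral in \eqref{pure} equals $4\log(1+1/\delta)$, because the layer is crossed twice and $\chi$ is unimodal.
\end{proof}

\subsection{The damped system with many modes}

Below, $C$ denotes constants independent of $\La$. We fix $\La$ so large that Lemma~\ref{le:two} holds, that $\La^{1/4}\ge2e$, and that the quantities $C\La^{-1/2}\log\La$ and $C\La^{-1/4}$ arising from \eqref{back} and \eqref{forw} are at most $1/4$. This fixes $\phi_*$.

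By Weyl's law $\om_{k+1}/\om_k\to1$. So, starting from any large eigenfrequency $\nu_0$, we can select frequencies $\nu_j=\om_{k_j}$, $j\ge0$, such that
\[
\sup_j|\nu_{j+1}/\nu_j-\La|\to0\quad\mbox{as }\nu_0\to\infty .
\]
All other modes will be zero. From now on $z_k$ denotes the mode with frequency $\nu_k$.

We first keep only the modes $0,\dots,n$ and take $h=0$. For an orbit starting on $\Sigma_j$ we use the time $\tau=\nu_jt$ and put $\mu_k=\nu_k/\nu_j$. The equations are
\begin{equation}\label{many}
x_k'=\mu_ky_k,\qquad y_k'=-\mu_kc\,x_k-\sigma(s)\nu_j^{2\theta-1}\mu_k^{2\theta}y_k,\qquad c=\phi(s).
\end{equation}
A normalized state on $\Sigma_j$ is determined by $H$ and by the $z_k$ with $k\ne j$.

Let $\eps>0$. We say that such a state has \emph{type} (a), (b) or (c) if, respectively, $z_{j+1}\in K^+$, $z_{j-1}\in K^-$ or $z_{j+1}\in K^0$, and
\begin{equation}\label{err}
|H-4|+{\sum_k}'(1+\mu_k)|z_k|^2\le\eps .
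\end{equation}
Here the sum omits mode $j$ and the neighbor just named, and we set $z_{-1}=z_{n+1}=0$. A state is \emph{quiet} if \eqref{err} holds with only mode $j$ omitted. For small $\eps$, a quiet state has both types (a) and (b). A \emph{step} is the orbit segment up to the next intersection with $\Sigma_j$ for types (a) and (b), and with $\Sigma_{j+1}$ for type (c). Its transfer matrices are denoted by $A_k$.

\begin{lemma}\label{le:step}
There exist $\eps>0$ and a neighborhood $\mathcal U$ of $\phi_*$, depending only on $\La$, with the following property. Let $\phi\in\mathcal U$ and let $\nu_0$ be large. Then for all $n$ and $j$, each step is well defined, lasts a $\tau$-time in $(3,4)$, and depends continuously on the state. The assertions of Lemma~\ref{le:two}(a),(c) about modes $0,1$ hold for modes $j,j+1$, and those of Lemma~\ref{le:two}(b) hold for modes $j-1,j$.

Moreover, $0<\det A_k\le1$, and there is $C_1=C_1(\La,\sigma)$ such that during a step $|z_k(\tau)|\le C_1|z_k(0)|$ and $H$ decreases by at most $C_1\nu_j^{2\theta-1}$. Finally,
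\begin{equation}\label{Abounds}
\log\|A_k^{-1}\|\le M_1+C_1\nu_k^{2\theta}/\nu_j,\qquad\log\|A_k\|_*\le M_2\,\nu_k/\nu_j ,
\end{equation}
where $\|\cdot\|_*$ is the operator norm for $|z|_*^2=x^2/r+y^2$. One can always take $M_1=M_2=C_1$. For quiet states one can take $M_1=15\log\La$ and $M_2=C\La^{5/4}$.
\end{lemma}

\begin{proof}
Since $H$ does not increase, we have $s\le2$, and $c$ lies between $1/2$ and a constant $C_\La$. Every solution of the $k$-th linear system satisfies
\begin{equation}\label{adiab}
(y^2+cx^2)'=c'x^2-2\sigma\nu_k^{2\theta}\nu_j^{-1}y^2 .
\end{equation}
Also $|c'|\le C_\La(1+\sum'\mu_k|z_k|^2)$. For small $\eps$, a continuity argument based on these two relations keeps the sum in \eqref{err} below $C_\La\eps$ on $0\le\tau\le4$, uniformly in $n$ and $j$. In particular $c'$ is bounded, and \eqref{adiab} gives $|z_k(\tau)|\le C_1|z_k(0)|$.

The modes in that sum contribute $O(\eps)$ to $s$ and to $s'$. Now let $\eps\to0$, $\phi\to\phi_*$ in $C^1[0,2]$, and $\nu_0\to\infty$. The remaining modes, and the function $c$, become uniformly close in $C^1[0,4]$ to those of the corresponding orbit in Lemma~\ref{le:two}. For a quiet state this is the one-mode orbit. The sets $K^\pm,K^0$ are compact, the intersections with the sections are transversal, and the conclusions of Lemma~\ref{le:two} are open conditions. This proves the first group of assertions.

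The bound on the determinant is Liouville's formula. The bound on the loss of energy follows from
\[
H'=-2\sigma\nu_j^{2\theta-1}\sum\mu_k^{2\theta}y_k^2,\qquad\mu_k^{2\theta}\le1+\mu_k .
\]
The first inequality in \eqref{Abounds} follows by integrating \eqref{adiab} backwards. For a quiet state we use \eqref{pure} and the fact that $c$ is close to $1$ at both ends of the step. The second inequality follows from
\[
(|z|_*^2)'\le2\mu_k(r^{-1}-c)xy\le\mu_k\sqrt r\,(r^{-1}+c)|z|_*^2 ,
\]
together with \eqref{pure} and $r^{-1/2}=\La^{5/4}$.
\end{proof}

We also need the backward form of \eqref{cone}. Let $A$ be $-$-expanding with $0<\det A\le1$, and write $p,q$ for $p^-,q^-$. Then
\begin{equation}\label{coneback}
|p(Az)|\le|q(Az)|\quad\Longrightarrow\quad|p(z)|\le|q(z)|\ \mbox{ and }\ |q(z)|\ge e\,|q(Az)| .
\end{equation}
The first conclusion is immediate from \eqref{cone}. For the second, let $w$ have coordinates $(p,q)=(1,0)$. Then
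\[
|q(z)|\ge\det A\cdot|q(z)|=|p(Aw)q(Az)-q(Aw)p(Az)|\ge\tfrac12\La^{1/4}|q(Az)| .
\]

\subsection{Proof of Theorem~\ref{th:bu}}

We begin with (A). Put $\beta=1/2$ and $N_j=\lceil\nu_j^\beta\rceil$. Mode $j$ will carry almost all the energy during $N_j$ steps, and will then pass it to mode $j+1$. We order the \emph{nodes} $(j,i)$, with $0\le j\le n$ and $0\le i\le N_j$, lexicographically. A \emph{chain} assigns to each node $(j,i)$ a normalized state on $\Sigma_j$, that is, a number $H$ and vectors $z_k$, $k\ne j$.

\emph{Step 1: a convex set of chains.} Let $L$ be an integer. Let $\mathcal C$ be the set of chains with $|H-4|\le\eps/2$ at all nodes and, for each $k$,
\begin{equation}\label{chain}
\begin{array}{ll}
|z_k|\le e^{-N_{k-1}/2}&\mbox{at the nodes before }(k-1,L),\\
z_k\in e^{-(N_{k-1}-1-i)}K^+&\mbox{at }(k-1,i),\ L\le i<N_{k-1},\\
z_k\in K^0&\mbox{at }(k-1,N_{k-1}),\\
z_k\in e^{-i}K^-&\mbox{at }(k+1,i),\ 0\le i\le N_{k+1}-L,\\
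|z_k|\le e^{-N_{k+1}/2}&\mbox{at the nodes after }(k+1,N_{k+1}-L).
\end{array}
\end{equation}
The first three lines are absent for $k=0$, and the last two for $k=n$. The set $\mathcal C$ is nonempty, compact and convex.

Fix $L$ large in terms of $\La$ and $\eps$, and then take $\nu_0$ large. Note that $\sum_k\nu_ke^{-N_{k-1}}\to0$ as $\nu_0\to\infty$. Hence, for a chain in $\mathcal C$, the state at $(j,i)$
\begin{itemize}
\item has type (b) for $i<L$;
\item is quiet for $L\le i\le N_j-L$;
\item has type (a) for $N_j-L<i<N_j$;
\item has type (c) for $i=N_j$, $j<n$.
\end{itemize}

\emph{Step 2: a map of chains.} Given a chain in $\mathcal C$, perform one step from each node except the last. This gives transfer matrices and a loss of energy for each such node. Let $\hat z_k$ be the value of mode $k$ at the end of the step from $(k,N_k)$. Call a sequence of vectors at consecutive nodes a \emph{$k$-sequence} if each term is mapped to the next by the matrix $A_k$ of its node. We define a new chain by three rules.
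\begin{enumerate}
\item[(i)] Put $H=4$ at the first node, and subtract the losses successively.
\item[(ii)] For $k<n$, from the node $(k+1,0)$ on, let $z_k$ be the $k$-sequence with
\[
q^-=q^-(\hat z_k)\ \mbox{ at }(k+1,0),\qquad p^-=0\ \mbox{ at }(k+1,N_{k+1}-L).
\]
Let $d_k$ be $p^-(\hat z_k)$ minus the coordinate $p^-$ of this sequence at $(k+1,0)$.
\item[(iii)] For $k\ge1$, let $p_k\in P$ be the old value of $p^+(z_k)$ at $(k-1,N_{k-1})$. Let $p_k'$ be the point of $P$ nearest to $p_k+d_{k-1}$. Up to the node $(k-1,N_{k-1})$, let $z_k$ be the $k$-sequence with
\[
q^+=0\ \mbox{ at }(k-1,L),\qquad p^+=p_k'\ \mbox{ at }(k-1,N_{k-1}).
\]
\end{enumerate}
The matrices between the two nodes named in (ii) are $-$-expanding, and those between the two nodes named in (iii) are $+$-expanding. By \eqref{coneback} and \eqref{cone}, both sequences exist, are unique, and depend continuously on the old chain. By the same inequalities and Lemma~\ref{le:two}(c), they satisfy the three middle lines of \eqref{chain}.

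We check the other conditions. The total loss of energy is at most
\begin{equation}\label{loss}
C_1\sum_j(N_j+1)\nu_j^{2\theta-1}.
\end{equation}
This tends to $0$ as $\nu_0\to\infty$, because $\beta+2\theta<1$.

At $(k-1,L)$ we have $|z_k|\le e^{L+1-N_{k-1}}$. For each $j$, at most $2L+1$ steps are not quiet. By \eqref{Abounds}, going back to any earlier node increases $\log|z_k|$ by at most
\begin{equation}\label{back}
15\log\La\sum_{j\le k-2}N_j+C_1(2L+1)k+C_1\nu_k^{2\theta}\sum_j\frac{N_j+1}{\nu_j}.
\end{equation}
The first term is at most $C\La^{-1/2}(\log\La)N_{k-1}\le N_{k-1}/4$. The other two are $o(N_{k-1})$ as $\nu_0\to\infty$, uniformly in $k$, because $2\theta\le\beta$. This gives the first line of \eqref{chain}. The two requirements $\beta+2\theta<1$ and $2\theta\le\beta$ are compatible exactly when $\theta<1/4$.

At $(k+1,N_{k+1}-L)$ we have $|z_k|_*\le Ce^{L-N_{k+1}}$. Going forward to any later node increases $\log|z_k|_*$ by at most
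\begin{equation}\label{forw}
C\La^{5/4}\sum_{j\ge k+2}N_j\frac{\nu_k}{\nu_j}+C_1(2L+1)\sum_{j>k}\frac{\nu_k}{\nu_j}.
\end{equation}
For any $\beta\le1/2$ the first term is at most $C\La^{5/4+\beta-2}N_{k+1}\le C\La^{-1/4}N_{k+1}\le N_{k+1}/4$. The second term is bounded independently of $\nu_0$ and $k$. Since $|z|\le|z|_*$, the last line of \eqref{chain} follows.

Thus, for a large $\nu_0$ that does not depend on $n$, we have a continuous map of $\mathcal C$ into itself.

\emph{Step 3: the fixed point.} By Brouwer's theorem this map has a fixed point. At it $p_k'=p_k$. The sequence in (ii) has $|p^-|\le\La r/2$ at its first node. So, by Lemmas~\ref{le:two}(c) and~\ref{le:step}, we have $d_{k-1}>0$ if $p_k=\min P$, and $d_{k-1}<0$ if $p_k=\max P$. In either case $p_k'\ne p_k$. Hence $p_k$ is an interior point of $P$, and then $p_k'=p_k$ forces $d_{k-1}=0$.

Consequently each step ends on the section $\Sigma_j$ of the next node, with the values of $H$ and of all $z_k$, $k\ne j$, assigned to that node. These values determine $z_j$ up to sign. Changing signs of modes where necessary, we join the steps into one solution $z^n$ of \eqref{main}.

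\emph{Step 4: the limit $n\to\infty$.} Let $t_j^n$ be the time at which $z^n$ passes the quiet node $(j,L)$. Then
\[
|y_j^n(t_j^n)|\ge\tfrac12,\qquad t_{j+1}^n-t_j^n\ge3/\nu_j,\qquad t_j^n\le4\sum_i(N_i+1)/\nu_i<\infty .
\]
By \eqref{chain} and Lemma~\ref{le:step},
\begin{equation}\label{tail}
|z_k^n(t)|\le C_1e^{-N_{k-1}/2}\qquad\mbox{for }k>j,\ 0\le t\le t_j^n ,
\end{equation}
and $N_{k-1}\ge(\nu_k/2\La)^\beta$. Each component of $z^n$ is bounded and Lipschitz, uniformly in $n$. Pass to a subsequence along which all components converge locally uniformly and $t_j^n\to t_j$ for every $j$. The times $t_j$ increase strictly to a finite limit $T_*$. By \eqref{tail}, for small $a>0$ the convergence holds in $C([0,T];\cG_a^\beta)$ for each $T<T_*$. The limit solves \eqref{main} and satisfies \eqref{blow}. This proves (A).

\emph{Proof of (B).} Take $N_j=\lceil\nu_j^\beta\rceil$ with the given $\beta<1-2\theta\le1/2$. The estimates of \eqref{loss} and \eqref{forw} are unchanged. To avoid \eqref{back}, we modify rule (iii) by putting $z_k=0$ at all nodes before $(k-1,L)$. In rule (i) we then add the new value of $|z_k|^2$ to $H$ at the node $(k-1,L)$. The sum of these additions tends to $0$ as $\nu_0\to\infty$.

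Since $\phi_*=1$ for $s\ge4r^2$, inserting mode $k$ at that node raises $H$ by exactly $|z_k|^2$. A fixed point therefore gives a function that solves the unforced equation, except that each mode $k\ge1$ jumps from $0$ to a value $O(e^{-N_{k-1}/2})$ at the time $t_{k-1}^n$.

On the interval $I_k=[t_{k-1}^n,t_{k-1}^n+1/\nu_{k-1}]$ we have $|x_{k-1}|\ge2r$. So $\phi_*(s)=1$ there, whatever the value of mode $k$, and $\sigma=1$ by hypothesis. Let $\vartheta$ be a smooth function with $\vartheta=0$ on $(-\infty,1/3]$ and $\vartheta=1$ on $[2/3,\infty)$. Multiply the Fourier coefficient of $u$ belonging to mode $k$ by $\vartheta(\nu_{k-1}(t-t_{k-1}^n))$. This removes the jump and does not affect the other modes. It creates a load in mode $k$ that is supported in $I_k$, and whose $m$-th derivative is bounded by $C_m\nu_k^{m+1}e^{-N_{k-1}/2}$, uniformly in $n$. Step 4 now gives a blow-up solution of class $\beta$, with a load that has the stated bounds. \qed

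\end{document}
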